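\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs}

\newcommand{\At}{\mathbb{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\mto}{\multimap}
\newcommand{\seq}{\triangleright}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A Short Proof of Soundness and Completeness for the Base-extension
Semantics of Intuitionistic Multiplicative Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Soundness and Completeness for IMLL}
\institute{}
\maketitle

\begin{abstract}
Gheorghiu, Gu, and Pym proved that intuitionistic multiplicative linear logic
(IMLL) is sound and complete for a base-extension semantics. We give a short,
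self-contained proof of their theorem. Pairs consisting of a base and a multiset
of atoms form a commutative monoid, in which the clauses for the logical constants
become two equations. Soundness follows from one lemma about these equations.
Completeness follows by naming formulas bijectively by atoms, in a base that
contains only the two rules for implication and the names of theorems. Neither
cut for bases nor a simulation of the rules for the tensor and its unit is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Model-theoretic semantics explains consequence through truth, whereas
proof-theoretic semantics explains it through inference. In \emph{base-extension
semantics} (B-eS), one starts from a \emph{base}, which is a set of inference
rules for atoms, and extends derivability in the base to a relation of
\emph{support} for all formulas. Sandqvist~\cite{Sandqvist} gave a sound and
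complete B-eS for intuitionistic propositional logic (IPL). Gheorghiu, Gu, and
Pym~\cite{GGP} adapted it to intuitionistic multiplicative linear logic (IMLL) by
indexing support with a multiset of atomic resources. Their main theorem is that
provability and validity coincide:
\[
  \Gamma\vdash\phi \qquad\text{iff}\qquad \Gamma\Vdash\phi .
\]
This paper gives a simpler proof of that theorem, for the same bases and the same
clauses.

The proof in~\cite{GGP} follows Sandqvist's plan. For soundness, two inductions
on formulas, one for $\otimes$ and one for $\I$, extend the semantic clauses from
atomic to arbitrary conclusions. For completeness, the introduction and
elimination rules of every connective are copied into a base. One then proves cut
for derivability in bases, deduces completeness for atomic sequents, characterizes
the derivability of each kind of copied formula, shows that formulas and their
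copies are supported alike, and translates derivations back.
Buzoku~\cite{Buzoku} extends this plan to full intuitionistic linear logic.
Barroso-Nascimento, Chakrabarty, and Pimentel~\cite{BCP} treat several logics
uniformly, but with a different semantics, whose bases consist of sequent rules
and are required to contain cut.

Our argument starts by multiplying pairs (base, resources) componentwise. Write
$\sem{\phi}$ for the set of pairs that support $\phi$, and $\to$ for the residual
of the product of sets. The semantic clauses then say that
\[
  \sem{\phi\mto\psi}=\sem{\phi}\to\sem{\psi},
  \qquad
  \sem{\phi\otimes\psi}=\bigcap_{p\text{ an atom}}
     \bigl(\sem{\phi}\sem{\psi}\to\sem{p}\bigr)\to\sem{p},
\]
with $\I$ as the case of no factors. If $p$ ranged over all formulas, the second
equation would be the usual second-order definition of $\otimes$. Each half of the
theorem comes down to a reason why atoms are enough.
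\begin{itemize}
\item For soundness, every $\sem{\chi}$ is an intersection of sets of the form
  $E\to\sem{p}$. This one observation replaces the two inductions
  of~\cite{GGP}.
\item For completeness, we name formulas by atoms \emph{bijectively}, so that to
  range over atoms is to range over all formulas. Once the base makes the names
  respect $\mto$, the clauses for $\otimes$ and $\I$ reduce to two provable
  sequents. Atomic cut, atomic completeness, and the simulation of the rules for
  $\otimes$ and $\I$ all drop out.
\end{itemize}

The ingredients have precedents. Naming formulas by atoms in a special base is
Sandqvist's idea~\cite{Sandqvist}, and Gheorghiu~\cite{Gheorghiu} builds such bases
from Hilbert systems. The calculation with subsets of a monoid is that of phase
semantics; see Girard~\cite{Girard}, and Okada and Terui~\cite{OT} for the
intuitionistic case. Piotrovskaya~\cite{Piotrovskaya} translates between phase
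models and bases for classical linear logic, while proving soundness of the B-eS
with a separate lemma for each of several connectives. For IPL, Pym, Ritter, and
Robinson~\cite{PRR} use pairs of a base and a context as worlds, and Gu et
al.~\cite{GPRR} analyse Sandqvist's proof through nuclei, giving every formula an
atomic name. Second-order definitions of connectives go back to Russell and
Prawitz~\cite{Prawitz}; that atomic instances yield all instances is the
`instantiation overflow' of Ferreira and Ferreira~\cite{FF}. Our contribution is
the short proof that results from combining these ideas as described. It assumes
no result from any of these works.

Section~\ref{sec:imll} fixes the logic. Section~\ref{sec:bes} recalls the
semantics and proves soundness and completeness. Section~\ref{sec:conclusion}
concludes.

\section{Intuitionistic Multiplicative Linear Logic}\label{sec:imll}

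In this section, we recall IMLL and introduce a notation that lets us treat
$\otimes$ and $\I$ together. Throughout, $\At$ is a countably infinite set of
atoms, $p$ and $q$ denote atoms, $P,S,U$ denote finite multisets of atoms, and
$\Gamma,\Delta$ denote finite multisets of formulas. Multiset union is written
$\uplus$ or, in sequents, as a comma.

\begin{definition}[Formula, Provability]
Formulas are generated by
\[
  \phi,\psi ::= p\in\At \mid \I \mid \phi\otimes\psi \mid \phi\mto\psi .
\]
We write $\Gamma\vdash\phi$ when the sequent $\Gamma\seq\phi$ has a proof in the
system $\mathsf{NIMLL}$ of Figure~\ref{fig:nd}.
\end{definition}

\begin{figure}[t]
\hrule
\[
\frac{}{\phi\seq\phi}\,\mathsf{ax}\qquad
\frac{\Gamma,\phi\seq\psi}{\Gamma\seq\phi\mto\psi}\,{\mto}_{\mathsf I}\qquad
\frac{\Gamma\seq\phi\mto\psi\quad\Delta\seq\phi}{\Gamma,\Delta\seq\psi}
  \,{\mto}_{\mathsf E}
\]
\[
\frac{}{\emptyset\seq\I}\,\I_{\mathsf I}\qquad
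\frac{\Gamma\seq\I\quad\Delta\seq\chi}{\Gamma,\Delta\seq\chi}\,\I_{\mathsf E}
\]
\[
\frac{\Gamma\seq\phi\quad\Delta\seq\psi}{\Gamma,\Delta\seq\phi\otimes\psi}
  \,{\otimes}_{\mathsf I}\qquad
\frac{\Gamma\seq\phi\otimes\psi\quad\Delta,\phi,\psi\seq\chi}
     {\Gamma,\Delta\seq\chi}\,{\otimes}_{\mathsf E}
\]
\hrule
\caption{The System $\mathsf{NIMLL}$}\label{fig:nd}
\end{figure}

\begin{definition}[Product]
A \emph{product} $\pi$ is a formula of the form $\I$ or $\phi\otimes\psi$. Its
multiset of \emph{factors} $\pi^\circ$ is given by $\I^\circ=\emptyset$ and
$(\phi\otimes\psi)^\circ=[\phi,\psi]$.
\end{definition}

Thus $\I_{\mathsf I}$ and ${\otimes}_{\mathsf I}$ infer $\pi$ from its factors,
and $\I_{\mathsf E}$ and ${\otimes}_{\mathsf E}$ infer $\Gamma,\Delta\seq\chi$ from
$\Gamma\seq\pi$ and $\Delta,\pi^\circ\seq\chi$.

Given $\Delta=[\delta_1,\dots,\delta_n]$, listed in any order, let $\Delta\mto\chi$
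abbreviate $\delta_1\mto(\cdots\mto(\delta_n\mto\chi))$, which is $\chi$ if $n=0$.
By $\mathsf{ax}$ and the rules for $\mto$, we have $\Delta\vdash\chi$ iff
$\vdash\Delta\mto\chi$, and we have $\Delta,\Delta\mto\chi\vdash\chi$. Hence the
introduction and elimination rules for a product $\pi$ give, respectively,
\begin{equation}\label{eq:two}
  \pi^\circ\vdash\pi \qquad\text{and}\qquad \pi,\ \pi^\circ\mto\chi\vdash\chi .
\end{equation}

\section{Base-extension Semantics for IMLL}\label{sec:bes}

We recall the semantics of~\cite{GGP} in Section~\ref{sec:support} and put it in
equational form in Section~\ref{sec:res}. Soundness is proved in
Section~\ref{sec:sound}, and completeness in Section~\ref{sec:complete}.

\subsection{Support in a Base}\label{sec:support}

\begin{definition}[Base, Derivability]
An \emph{atomic rule} has the form
$(P_1\seq q_1,\dots,P_n\seq q_n)\Rightarrow q$ with $n\geq0$. A \emph{base} is any
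set of atomic rules. For a base $\B$, the relation $\vdash_\B$ is generated by:
\begin{description}
\item[(Ref)] $p\vdash_\B p$.
\item[(App)] If $\B$ contains $(P_1\seq q_1,\dots,P_n\seq q_n)\Rightarrow q$ and
  $S_i,P_i\vdash_\B q_i$ for each $i$, then $S_1,\dots,S_n\vdash_\B q$.
\end{description}
\end{definition}

\begin{definition}[Support, Validity]
\emph{Support} is defined by the clauses of Figure~\ref{fig:support}, where
$\Gamma$ and $\Delta$ are non-empty. For empty $\Gamma$, the judgement
$\Gamma\Vdash_\B^P\phi$ means $\Vdash_\B^P\phi$. A sequent $\Gamma\seq\phi$ is
\emph{valid}, written $\Gamma\Vdash\phi$, if $\Gamma\Vdash_\B^\emptyset\phi$ for
every base $\B$.
\end{definition}

\begin{figure}[t]
\hrule
\[
\begin{array}{r@{\quad}l@{\quad}c@{\quad}l}
(\mathrm{At}) & \Vdash_\B^P p & \text{iff} & P\vdash_\B p\\[1mm]
(\otimes) & \Vdash_\B^P\phi\otimes\psi & \text{iff} &
  \text{for all }\X\supseteq\B,\ U,\ p:\
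  \phi,\psi\Vdash_\X^U p\text{ implies }\Vdash_\X^{P\uplus U}p\\[1mm]
(\I) & \Vdash_\B^P\I & \text{iff} &
  \text{for all }\X\supseteq\B,\ U,\ p:\
  \Vdash_\X^U p\text{ implies }\Vdash_\X^{P\uplus U}p\\[1mm]
(\mto) & \Vdash_\B^P\phi\mto\psi & \text{iff} & \phi\Vdash_\B^P\psi\\[1mm]
(,) & \Vdash_\B^P\Gamma,\Delta & \text{iff} &
  \Vdash_\B^S\Gamma\text{ and }\Vdash_\B^U\Delta
  \text{ for some $S,U$ with }P=S\uplus U\\[1mm]
(\mathrm{Inf}) & \Gamma\Vdash_\B^P\phi & \text{iff} &
  \text{for all }\X\supseteq\B,\ U:\
  \Vdash_\X^U\Gamma\text{ implies }\Vdash_\X^{P\uplus U}\phi
\end{array}
\]
\hrule
\caption{Support in a Base}\label{fig:support}
\end{figure}

The recursion is well-founded: once (Inf) and $(,)$ are unfolded, the clause for a
non-atomic formula mentions only its immediate subformulas and atoms.

\subsection{Support as Residuation}\label{sec:res}

Fix a base $\B$. A \emph{state over $\B$} is a pair $(\X,P)$ with $\X\supseteq\B$.
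These states form a commutative monoid:
\[
  (\X,P)(\Y,U)=(\X\cup\Y,\ P\uplus U),\qquad 1=(\B,\emptyset).
\]
For sets of states $D,E,F$, put $EF=\{vw\mid v\in E,\ w\in F\}$ and
$E\to F=\{w\mid \{w\}E\subseteq F\}$. Products bind more tightly than $\to$. The
following laws are immediate, and we use them freely:
\[
  DE\subseteq F\ \text{ iff }\ D\subseteq E\to F,\qquad
  D\to(E\to F)=DE\to F,\qquad \{1\}\to F=F .
\]
In particular, $(E\to F)E\subseteq F$, and $1\in E\to F$ iff $E\subseteq F$. Also,
$E\to(\cdot)$ preserves intersections.

Let $\sem{\phi}$ be the set of states $(\X,P)$ over $\B$ such that
$\Vdash_\X^P\phi$. For $\Gamma=[\gamma_1,\dots,\gamma_n]$, let
$\sem{\Gamma}=\sem{\gamma_1}\cdots\sem{\gamma_n}$, with $\sem{\emptyset}=\{1\}$.

\begin{proposition}\label{prop:eq}
Over any base $\B$, we have $\Gamma\Vdash_\B^\emptyset\phi$ iff
$\sem{\Gamma}\subseteq\sem{\phi}$. Moreover, for all $\phi,\psi$ and every
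product $\pi$,
\begin{align}
  \sem{\phi\mto\psi}&=\sem{\phi}\to\sem{\psi},\label{eq:imp}\\
  \sem{\pi}&=\bigcap_{p\in\At}\bigl(\sem{\pi^\circ}\to\sem{p}\bigr)\to\sem{p}.
  \label{eq:prod}
\end{align}
\end{proposition}

\begin{proof}
Any judgement $\Gamma\Vdash_\X^P\phi$ persists when $\X$ is enlarged. In the case
of (At), a derivation remains a derivation. In every other case, the judgement
unfolds to a statement about all extensions of $\X$.

Call a set $E$ of states \emph{persistent} if it is closed under enlarging the
base. For persistent $E$,
\[
  (\X,P)\in E\to F\quad\text{iff}\quad
  \text{for all }\Y\supseteq\X,\ U:\ (\Y,U)\in E\text{ implies }(\Y,P\uplus U)\in F.
  \tag{$*$}
\]
From left to right, multiply $(\X,P)$ by $(\Y,U)$. From right to left, given
$(\Z,U)\in E$, take $\Y=\X\cup\Z$.

For non-empty $\Gamma$, clause $(,)$ shows that $\Vdash_\X^P\Gamma$ implies
$(\X,P)\in\sem{\Gamma}$. The converse also holds, since in a factorization of
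$(\X,P)$ the base of each factor may be enlarged to $\X$. So $\sem{\Gamma}$ is
persistent, and (Inf) and $(*)$ give
\[
  \Gamma\Vdash_\X^P\phi\quad\text{iff}\quad(\X,P)\in\sem{\Gamma}\to\sem{\phi}.
  \tag{$**$}
\]
This holds trivially for empty $\Gamma$ too. Taking $(\X,P)=1$ yields the first
claim, and taking $\Gamma$ to be a single formula yields~\eqref{eq:imp}. Finally,
by $(**)$, the set $E=\sem{\pi^\circ}\to\sem{p}$ is persistent and consists of the
$(\Y,U)$ with $\pi^\circ\Vdash_\Y^U p$. Applying $(*)$ to it, with $F=\sem{p}$,
turns clauses $(\otimes)$ and $(\I)$ into~\eqref{eq:prod}. \qed
\end{proof}

From here on, we need only Proposition~\ref{prop:eq} and clause (At).

\subsection{Soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\phi$, then $\Gamma\Vdash\phi$.
\end{theorem}

We work over an arbitrary base $\B$. The only rules that need an argument are the
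eliminations of products, and one lemma covers both.

\begin{lemma}\label{lem:elim}
Let $\pi$ be a product, $\chi$ a formula, and $D$ a set of states. If
$D\sem{\pi^\circ}\subseteq\sem{\chi}$, then $D\sem{\pi}\subseteq\sem{\chi}$.
\end{lemma}

\begin{proof}
By induction on $\chi$, the set $\sem{\chi}$ is an intersection of sets of the form
$E\to\sem{p}$. For an atom, take $E=\{1\}$. For a product, this
is~\eqref{eq:prod}. For an implication, use~\eqref{eq:imp} and
\[
  \sem{\phi}\to\bigcap_i\bigl(E_i\to\sem{p_i}\bigr)
  =\bigcap_i\bigl(\sem{\phi}E_i\to\sem{p_i}\bigr).
\]
It therefore suffices to prove the lemma with $E\to\sem{p}$ in place of
$\sem{\chi}$. The hypothesis then says that $DE\subseteq\sem{\pi^\circ}\to\sem{p}$.
By~\eqref{eq:prod}, $\sem{\pi}DE\subseteq\sem{p}$; that is,
$D\sem{\pi}\subseteq E\to\sem{p}$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:sound}]
By Proposition~\ref{prop:eq}, it is enough to check that each rule of
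Figure~\ref{fig:nd} preserves the property that the set of the antecedent is
included in the set of the succedent.
\begin{itemize}
\item For $\mathsf{ax}$ this is trivial.
\item For ${\mto}_{\mathsf I}$, if $\sem{\Gamma}\sem{\phi}\subseteq\sem{\psi}$,
  then $\sem{\Gamma}\subseteq\sem{\phi\mto\psi}$ by~\eqref{eq:imp}.
\item For ${\mto}_{\mathsf E}$, the premisses and~\eqref{eq:imp} give
  $\sem{\Gamma}\sem{\Delta}\subseteq(\sem{\phi}\to\sem{\psi})\sem{\phi}
  \subseteq\sem{\psi}$.
\item For the introduction of a product $\pi$, the premisses show that the set of
  the conclusion's antecedent is included in $\sem{\pi^\circ}$. Since
  $\sem{\pi^\circ}(\sem{\pi^\circ}\to\sem{p})\subseteq\sem{p}$ for all $p$, we have
  $\sem{\pi^\circ}\subseteq\sem{\pi}$ by~\eqref{eq:prod}.
\item For the elimination of $\pi$, the premisses are
  $\sem{\Gamma}\subseteq\sem{\pi}$ and
  $\sem{\Delta}\sem{\pi^\circ}\subseteq\sem{\chi}$. By Lemma~\ref{lem:elim},
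  $\sem{\Delta}\sem{\Gamma}\subseteq\sem{\Delta}\sem{\pi}\subseteq\sem{\chi}$. \qed
\end{itemize}
\end{proof}

\subsection{Completeness}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\Gamma\Vdash\phi$, then $\Gamma\vdash\phi$.
\end{theorem}

Let $K$ be the finite set of atoms occurring in $\Gamma\seq\phi$. The formulas not
in $K$ and the atoms not in $K$ both form countably infinite sets. We may
therefore choose a \emph{bijection} $(\cdot)^\flat$ from the set of all formulas
onto $\At$ such that $p^\flat=p$ for $p\in K$. Let $\M$ be the base consisting of
the following rules, for all formulas $\sigma,\tau$ and all $\theta$ with
$\vdash\theta$:
\[
  (\sigma^\flat\seq\tau^\flat)\Rightarrow(\sigma\mto\tau)^\flat,\qquad
  \bigl(\emptyset\seq(\sigma\mto\tau)^\flat,\ \emptyset\seq\sigma^\flat\bigr)
    \Rightarrow\tau^\flat,\qquad
  {}\Rightarrow\theta^\flat .
\]
We now work with states over $\M$, and write
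\[
  |\psi|=\sem{\psi^\flat}=\{(\X,P)\mid \X\supseteq\M,\ P\vdash_\X\psi^\flat\},
  \qquad |\Delta|=\prod_{\delta\in\Delta}|\delta| ,
\]
where the product counts multiplicities and $|\emptyset|=\{1\}$. Two lemmas are
needed. The first says that the sets $|\psi|$ capture provability, and the second
that they capture support.

\begin{lemma}\label{lem:names}
For all $\Delta$ and $\psi$,
\begin{enumerate}
\item[(a)] $|\Delta\mto\psi|=|\Delta|\to|\psi|$;
\item[(b)] $|\Delta|\subseteq|\psi|$ iff $\Delta\vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By iteration, it suffices to show $|\sigma\mto\tau|=|\sigma|\to|\tau|$. The
second rule of $\M$, applied in the union of the two bases involved, gives
$|\sigma\mto\tau|\,|\sigma|\subseteq|\tau|$. Conversely, let
$(\X,P)\in|\sigma|\to|\tau|$. By (Ref), $(\M,[\sigma^\flat])\in|\sigma|$, so
$P,\sigma^\flat\vdash_\X\tau^\flat$. The first rule of $\M$ gives
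$P\vdash_\X(\sigma\mto\tau)^\flat$.

(b) Put $\theta=\Delta\mto\psi$. By (a), $|\Delta|\subseteq|\psi|$ iff
$1\in|\theta|$, that is, iff $\vdash_\M\theta^\flat$. So we must show that
$\vdash_\M\theta^\flat$ iff $\vdash\theta$. From right to left, use the third rule
of $\M$. From left to right, replace each atom $\chi^\flat$ of the derivation by
the formula $\chi$. Then (Ref) becomes $\mathsf{ax}$, and the three rules of $\M$
become ${\mto}_{\mathsf I}$, ${\mto}_{\mathsf E}$, and provable sequents. \qed
\end{proof}

\begin{lemma}\label{lem:flat}
If all atoms of $\xi$ lie in $K$, then $\sem{\xi}=|\xi|$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi$ is an atom, then $\xi^\flat=\xi$. If $\xi$ is
an implication, use~\eqref{eq:imp} and Lemma~\ref{lem:names}(a). Let $\xi$ be a
product $\pi$. The induction hypothesis gives $\sem{\pi^\circ}=|\pi^\circ|$. Every
atom is $\chi^\flat$ for some formula $\chi$, so~\eqref{eq:prod} and
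Lemma~\ref{lem:names}(a) give
\[
  \sem{\pi}=\bigcap_{\chi}\ \bigl(|\pi^\circ\mto\chi|\to|\chi|\bigr),
\]
where $\chi$ ranges over all formulas. We apply Lemma~\ref{lem:names}(b) to the two
sequents of~\eqref{eq:two}. The second gives
$|\pi|\,|\pi^\circ\mto\chi|\subseteq|\chi|$ for every $\chi$, so
$|\pi|\subseteq\sem{\pi}$. The first gives
$1\in|\pi^\circ|\to|\pi|=|\pi^\circ\mto\pi|$, so the term $\chi=\pi$ of the
intersection is included in $|\pi|$. Hence $\sem{\pi}\subseteq|\pi|$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:complete}]
If $\Gamma\Vdash\phi$, then $\Gamma\Vdash_\M^\emptyset\phi$, so
$\sem{\Gamma}\subseteq\sem{\phi}$ by Proposition~\ref{prop:eq}. By
Lemma~\ref{lem:flat}, $|\Gamma|\subseteq|\phi|$. By Lemma~\ref{lem:names}(b),
$\Gamma\vdash\phi$. \qed
\end{proof}

\begin{remark}
In~\cite{GGP}, the premisses of an atomic rule form a set, although the copy of
${\otimes}_{\mathsf I}$ for $\sigma\otimes\sigma$ calls for the same premiss twice.
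No rule of $\M$ has a repeated premiss, because
$(\sigma\mto\tau)^\flat\neq\sigma^\flat$. Our proof therefore applies unchanged
whether premisses form sets or multisets.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together are the theorem of
Gheorghiu, Gu, and Pym~\cite{GGP}. In the proof given here, the quantification over
extensions and resources is handled once, in Proposition~\ref{prop:eq}. What
remains is to see that the atoms in~\eqref{eq:prod} can stand in for arbitrary
formulas. Over any base they can, because each $\sem{\chi}$ is an intersection of
residuals of atoms. Over $\M$ they can, because the atoms are exactly the names of
formulas.

The argument also shows how little the special base has to contain. It depends
only on the atoms of the sequent, and its only rules with premisses are those for
$\mto$. Its axioms are used only for the curried forms of the two sequents
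in~\eqref{eq:two}.

\begin{thebibliography}{99}

\bibitem{BCP}
Barroso-Nascimento, V., Chakrabarty, A., Pimentel, E.: A generalised and modular
proof-theoretic semantics for sequent systems. arXiv:2610.23822 (2026)

\bibitem{Buzoku}
Buzoku, Y.: A proof-theoretic semantics for intuitionistic linear logic.
arXiv:2402.01982 (2024)

\bibitem{FF}
Ferreira, F., Ferreira, G.: Atomic polymorphism. Journal of Symbolic Logic
\textbf{78}(1), 260--274 (2013)

\bibitem{Gheorghiu}
Gheorghiu, A.V.: Proof-theoretic semantics for first-order logic.
arXiv:2410.11751 (2024)

\bibitem{GGP}
Gheorghiu, A.V., Gu, T., Pym, D.J.: Proof-theoretic semantics for intuitionistic
multiplicative linear logic. In: TABLEAUX 2023. LNCS, vol.~14278, pp.~367--385.
Springer (2023)

\bibitem{Girard}
Girard, J.-Y.: Linear logic. Theoretical Computer Science \textbf{50}(1), 1--101
(1987)

\bibitem{GPRR}
Gu, T., Pym, D., Ritter, E., Robinson, E.: Continuations and completeness in
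proof-theoretic semantics. arXiv:2605.04689 (2026)

\bibitem{OT}
Okada, M., Terui, K.: The finite model property for various fragments of
intuitionistic linear logic. Journal of Symbolic Logic \textbf{64}(2), 790--802
(1999)

\bibitem{Piotrovskaya}
Piotrovskaya, E.: From phase semantics to base-extension semantics (and back).
arXiv:2606.13855 (2026)

\bibitem{Prawitz}
Prawitz, D.: Natural Deduction: A Proof-Theoretical Study. Almqvist \& Wiksell
(1965)

\bibitem{PRR}
Pym, D., Ritter, E., Robinson, E.: Categorical proof-theoretic semantics.
arXiv:2302.09031 (2023)

\bibitem{Sandqvist}
Sandqvist, T.: Base-extension semantics for intuitionistic sentential logic.
Logic Journal of the IGPL \textbf{23}(5), 719--731 (2015)

\end{thebibliography}

\end{document}
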